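\documentclass[a4paper,10pt,reqno]{amsart}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\lo}{\underline{\lambda}}
\newcommand{\hi}{\overline{\lambda}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{List Ramsey numbers of multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{05C55, 05C15}

\begin{abstract}
  The list Ramsey number $R_\ell(H,k)$ of a non-bipartite graph $H$ grows
  exponentially with the list size~$k$, and Fox, He, Luo and Xu asked for the
  base of the exponential. For the complete tripartite graph $K_{d,d,d}$,
  earlier bounds place the base between $2$ and roughly~$2^d$. We show that
  it is $d^{1+o(1)}$.

  More generally, the base is at most $(C\Delta\log\log\Delta)^{\chi-2}$ for
  every graph of chromatic number $\chi\ge3$ and maximum degree $\Delta\ge3$.
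  The proof adapts an argument of M\'eroueh and Thomason in which colours are
  ranked by their popularity.

  We also find the base exactly for certain hypergraphs. These appear to be
  the first cases in which it is known.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be an $r$-uniform hypergraph, or $r$-graph for short. Suppose that
each edge $e$ of the complete $r$-graph on $n$ vertices is given a list
$L(e)$ of $k$ colours. An $L$-{\em colouring} gives each edge a colour from
its own list. The {\em list Ramsey number} $R_\ell(H,k)$ is the least $n$ for
which the lists can be so assigned that every $L$-colouring contains a
monochromatic copy of~$H$. Its study was begun by Alon, Buci\'c, Kalvari,
Kuperwasser and Szab\'o~\cite{ABKKS}, following a question on MathOverflow.

When all the lists are equal we recover the ordinary Ramsey number. This is
now known to be superexponential in $k$ for every non-bipartite graph, by a
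construction of OpenAI for the triangle and its extension to odd cycles by
Steiner~\cite{S}. Unequal lists can be much more effective. It was shown
in~\cite{ABKKS}, by means of random lists and the container
method~\cite{BMS,ST}, that $R_\ell(H,k)$ is never more than exponential. Fox,
He, Luo and Xu~\cite{FHLX} then proved an exponential lower bound for every
$H$ that is not $r$-partite. So it makes sense to consider the {\em growth
rates}
$$
\lo(H)=\liminf_{k\to\infty}R_\ell(H,k)^{1/k}
\qquad\mbox{and}\qquad
\hi(H)=\limsup_{k\to\infty}R_\ell(H,k)^{1/k}\,.
$$
Write $\pi(H)$ for the Tur\'an density of $H$, and $m(H)$ for the maximum of
$(e(H')-1)/(v(H')-r)$ over subgraphs $H'$ with at least two edges. The two
results just mentioned are as follows.

\begin{prop}[\cite{ABKKS,FHLX}]\label{prop:known}
  If the $r$-graph $H$ is not $r$-partite then
  $$
  (1-\pi(H))^{-1/(r-1)}\,\le\,\lo(H)\,\le\,\hi(H)\,\le\,(1-\pi(H))^{-m(H)}\,.
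  $$
\end{prop}

Fox, He, Luo and Xu point out that these bounds do not meet for any~$H$, and
they pose the problem of finding the true rate. That problem is our subject.
We solve it up to logarithmic factors for balanced complete tripartite
graphs, and exactly for some hypergraphs. We do not solve it in general. In
particular, for the triangle the bounds remain $2$ and~$4$, and we do not
prove that $\lo(H)=\hi(H)$ for any non-bipartite graph.

\subsection{Multipartite graphs}

For a graph of chromatic number $\chi\ge3$, the bounds of
Proposition~\ref{prop:known} are $\chi-1$ and $(\chi-1)^{m(H)}$. The first
takes no notice of the density of $H$, whereas the second is exponential in
it. Let $K_\chi(d)$ be the complete $\chi$-partite graph with $d$ vertices in
each class. Since $m(K_3(d))>d$, the lower bound for $K_3(d)$ is $2$ and the
upper bound exceeds~$2^d$. Our main theorem shows that both are far from the
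truth.

\begin{thm}\label{thm:main}
  There are constants $c,C>0$ such that, for all large $d$,
  $$
  \frac{cd}{\log^2d}\,\le\,\lo(K_3(d))\,\le\,\hi(K_3(d))\,\le\,Cd\log\log d\,.
  $$
\end{thm}

The upper bound is a case of a general theorem: for graphs of a given
chromatic number, the growth rate is at most polynomial in the maximum
degree.

\begin{thm}\label{thm:ub}
  There is an absolute constant $C$ such that, if $H$ is a graph with
  chromatic number $\chi\ge3$ and maximum degree $\Delta\ge3$, then
  $$
  \hi(H)\,\le\,(C\Delta\log\log\Delta)^{\chi-2}\,.
  $$
\end{thm}

The exponent $\chi-2$ is best possible when $\chi=3$, and it is always within
a factor two of best possible.

\begin{thm}\label{thm:lb}
  Let $\chi\ge3$. Put $\kappa=1$ if $\chi=3$ and $\kappa=(\chi-2)/2$
  otherwise. There is a number $c=c(\chi)>0$ such that, for all large $d$,
  $$
  \lo(K_\chi(d))\,\ge\,c\left(\frac{d}{\log^2d}\right)^{\kappa}.
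  $$
\end{thm}

These two theorems together give Theorem~\ref{thm:main}. The gap for
$\chi\ge4$ comes from the lack of suitable pseudorandom $K_\chi$-free graphs,
as explained at the end of~\S\ref{sec:lb}.

The lists that prove Theorem~\ref{thm:ub} are random subsets of a palette of
only $(1+1/\log\Delta)k$ colours, so they are not very different from the
equal lists of ordinary Ramsey theory. To exploit the difference we borrow an
idea from the work of M\'eroueh and Thomason~\cite{MT} on the list chromatic
number of multipartite hypergraphs. They rank the colours according to their
popularity, and show that random lists force each colour to be used about as
often as its rank suggests. We do this separately at each pair of vertices.

\subsection{Exact values}

Although the upper bound in Proposition~\ref{prop:known} can be exponentially
wrong, it can also be exactly right. Let $r\ge4$ be even and let
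$P_1,P_2,P_3$ be disjoint sets of size~$r/2$. The {\em expanded triangle} is
the $r$-graph with edges $P_1\cup P_2$, $P_2\cup P_3$ and $P_3\cup P_1$. Form
$H_r$ from it by adding, for each of these three edges, a further edge that
consists of $r-1$ of its vertices and one new vertex, the three new vertices
being distinct.

\begin{thm}\label{thm:exact}
  For every even $r\ge4$ we have $R_\ell(H_r,k)=(2+o(1))^k$ as $k\to\infty$.
\end{thm}

As far as we know, the limit of $R_\ell(H,k)^{1/k}$ had not been found, or
even shown to exist, for any $r$-graph that is not $r$-partite.

Popular colours are introduced in~\S\ref{sec:pop}, and they are used
in~\S\ref{sec:ub} to prove Theorem~\ref{thm:ub}. Theorem~\ref{thm:lb} is
proved in~\S\ref{sec:lb} and Theorem~\ref{thm:exact} in~\S\ref{sec:exact}.
Lastly, in~\S\ref{sec:fam}, we record a short proof of a conjecture
from~\cite{FHLX} about families of graphs.

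Logarithms are natural, $[t]=\{1,\ldots,t\}$, and $U^{(2)}$ is the set of
pairs of elements of~$U$. We identify a graph with the indicator function of
its edge set.

\section{Popular colours}\label{sec:pop}

We begin by recalling the argument of~\cite[\S4]{MT}. Give a large set of
objects random lists of size $k$ from the palette $[t]$, colour the objects
from their lists, and order the palette by how often each colour is used. Let
$Z$ consist of some colour $c$ together with all the less popular ones. An
object whose list lies inside $Z$ has to use a colour of~$Z$, and the
proportion of such objects is about $\binom{|Z|}{k}/\binom tk$. As $c$ is the
most popular colour in $Z$, it takes at least a $1/t$ share of them. Thus the
position of a colour in the order guarantees it a certain frequency.

In~\cite{MT} there is one order for each vertex class. Here the objects are
the edges of $K_n$, and the colouring may behave quite differently in
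different places, so we need an order at every pair~$e$. We shall measure the
popularity of $c$ at $e$ by a number $f_c(e)$, to be thought of as the
density of colour $c$ near~$e$. The function $f_c$ must describe the colour
class accurately, yet be so simple that it says almost nothing about
individual lists. The argument above will then show that, at most pairs, the
top $\gamma t$ colours all have density at least~$\tau$, where $\tau$ is
exponentially small only in $\gamma t$ rather than in~$k$.

Throughout this section and the next, $H$ is as in Theorem~\ref{thm:ub} and
$k$ is large in terms of~$H$. We fix the constants
$$
\eta=\frac1{\log\Delta}\,,\qquad\gamma=\frac1{14\Delta\log(5/\eta)}\,,
$$
noting that $\eta<1$ and $\gamma\le\eta/4$, and we put
\begin{gather*}
  t=\lceil(1+\eta)k\rceil,\qquad p=(\eta/4)^{\gamma t},\qquad
  \tau=(\eta/5)^{\gamma t},\qquad \delta=\tau^{2\Delta},\\
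  M=\lceil\tau^{-4\Delta-1}\rceil,\qquad
  n=\bigl\lceil(5/\gamma)^{(\chi-2)t}M^3\bigr\rceil\,.
\end{gather*}
Then $\log n=O(t)$ and $\tau/p$ is exponentially small in~$t$, so
\begin{equation}\label{eqn:small}
  t\tau\log n=o(p)\,.
\end{equation}
Define $w_1,w_2:[0,1]\to[0,1]$ by setting $w_1(z)=1$ and $w_2(z)=0$ if
$z<\tau$, and $w_1(z)=0$ and $w_2(z)=\tau/z$ if $z\ge\tau$.

\begin{defn}\label{defn:F}
  Let $U\subset V(K_n)$ and $f:U^{(2)}\to[0,1]$. An {\em adjustment} of $f$
  is specified by a sign, an index $i\in\{1,2\}$, and disjoint sets
  $X,Y\subset U$ of size at most~$M$. For each $x\in X$ and $y\in Y$ it
  replaces $f(xy)$ by the point of $[0,1]$ nearest to
  $f(xy)\pm\delta w_i(f(xy))$. We denote by $\mathcal F(U)$ the set of
  functions obtainable from the zero function by at most $|U|^2/(\delta M)^2$
  adjustments.
\end{defn}

There are at most $4(n+1)^{2M}\le n^{3M}$ ways to specify an adjustment,
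including ones that change nothing. Since $\delta^2M\ge1/\tau$, it follows
that
\begin{equation}\label{eqn:count}
  |\mathcal F(U)|\le\exp(3\tau|U|^2\log n)\,.
\end{equation}

The next lemma is a form of the weak regularity lemma of Frieze and
Kannan~\cite{FK}, proved by the iteration of Trevisan, Tulsiani and
Vadhan~\cite{TTV}. The device of letting the tests depend on the
approximating function is familiar from work on calibration~\cite{HKRR}. What
matters for us is that $X$ and $Y$ may be far smaller than~$U$.

\begin{lem}\label{lem:approx}
  For every graph $G$ on $U$ there is some $f\in\mathcal F(U)$ such that
  \begin{equation}\label{eqn:approx}
    \Bigl|\sum_{x\in X,\,y\in Y}\bigl(G(xy)-f(xy)\bigr)\,w_i(f(xy))\Bigr|
    \le\delta M^2
  \end{equation}
  for $i=1,2$ and all disjoint $X,Y\subset U$ of size at most~$M$.
\end{lem}
\begin{proof}
  Start with $f=0$. Whenever (\ref{eqn:approx}) fails, make the adjustment
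  given by $i$, $X$, $Y$ and the sign of the sum. Before the values are moved
  back into $[0,1]$, the quantity $\sum_e(G(e)-f(e))^2$ falls by at least
  $2\delta\cdot\delta M^2-\delta^2M^2=(\delta M)^2$, and moving them back
  cannot increase it. It was less than $|U|^2$ to begin with, so the process
  stops after at most $|U|^2/(\delta M)^2$ steps.
\end{proof}

We can now produce the lists. In the next theorem, $\Gamma_c(U)$ is the graph
of pairs at which $c$ is popular. Part~(a) says that colour $c$, suitably
weighted, looks like a random subgraph of $\Gamma_c(U)$ of density~$\tau$.
Part~(b) says that the average pair has many popular colours.

\begin{thm}\label{thm:pop}
  There is an assignment $L$ of $k$-subsets of $[t]$ to the edges of $K_n$
  with the following property. For every $L$-colouring and every
  $U\subset V(K_n)$ with $|U|\ge2M$, there are graphs $\Gamma_c=\Gamma_c(U)$
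  on $U$ and functions $g_c:U^{(2)}\to[0,1]$, for $c\in[t]$, such that
  \begin{itemize}
  \item[(a)] $g_c$ is zero on all pairs not coloured $c$, and
    \begin{equation}\label{eqn:cut}
      \Bigl|\sum_{x\in X,\,y\in Y}\bigl(g_c(xy)-\tau\Gamma_c(xy)\bigr)\Bigr|
      \le\delta M^2
    \end{equation}
    for all disjoint $X,Y\subset U$ of size at most $M$, and
  \item[(b)] $\sum_{c\in[t]}e(\Gamma_c)\ge\frac34\gamma t\binom{|U|}2$.
  \end{itemize}
\end{thm}
\begin{proof}
  Choose the lists independently and uniformly. Fix a set $U$ of size
  $u\ge2M$ and functions $f_1,\ldots,f_t\in\mathcal F(U)$. Say that $c$ is
  {\em popular} at $e\in U^{(2)}$ if $f_c(e)\ge\tau$. Call $e$ {\em thin} if
  fewer than $\gamma t$ colours are popular at it, and {\em trapped} if
  $L(e)$ contains none of the colours popular at it.

  We have $(t-k)/t\ge\eta/2$. So a thin pair, having $j<\gamma t$ popular
  colours, is trapped with probability
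  $$
  \prod_{i=0}^{j-1}\frac{t-k-i}{t-i}\ge(\eta/2-\gamma)^{\gamma t}\ge p\,.
  $$
  Suppose that at least a quarter of the pairs are thin. There are then at
  least $u^2/9$ thin pairs, and they are trapped independently. By Chernoff's
  inequality~\cite[Theorem~2.8]{JLR}, the probability that fewer than
  $pu^2/18$ pairs are trapped is at most $e^{-pu^2/72}$.

  There are at most $n^u\le\exp(\tau u^2\log n)$ sets $U$ of size $u$,
  because $u\ge1/\tau$. By (\ref{eqn:count}) and~(\ref{eqn:small}), the total
  of these probabilities over all $U$ and $f_1,\ldots,f_t$ is at most
  $$
  \sum_{u\ge2M}\exp\bigl(4t\tau u^2\log n-pu^2/72\bigr)
  \le\sum_{u\ge2M}e^{-u}<1\,.
  $$
  Hence we can fix $L$ so that, for every such $U$ and $f_1,\ldots,f_t$, if a
  quarter or more of the pairs are thin then at least $pu^2/18$ pairs are
  trapped.

  Now let an $L$-colouring and a set $U$ be given. Let $G_c$ be the graph of
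  pairs in $U$ coloured $c$, and let $f_c$ be the function that
  Lemma~\ref{lem:approx} supplies for~$G_c$. Define
  $\Gamma_c=\{e:f_c(e)\ge\tau\}$ and $g_c(e)=G_c(e)w_2(f_c(e))$. Since
  $f_cw_2(f_c)=\tau\Gamma_c$, part~(a) is the case $i=2$
  of~(\ref{eqn:approx}).

  For~(b), take $i=1$ in~(\ref{eqn:approx}) and average over all disjoint
  $X,Y\subset U$ of size~$M$. We find that the proportion of pairs $e$ that
  are coloured $c$ and have $f_c(e)<\tau$ is at most $\tau+\delta\le2\tau$.
  Every trapped pair is of this kind for some~$c$, so at most
  $t\tau u^2<pu^2/18$ pairs are trapped. Therefore fewer than a quarter of
  the pairs are thin, which gives~(b).
\end{proof}

\section{An upper bound}\label{sec:ub}

Theorem~\ref{thm:pop} in effect gives each pair about $\gamma t$ colours in
place of one. For colourings of this kind (the set-colourings
of~\cite{CFHMSV}), the Erd\H{o}s--Szekeres argument finds a monochromatic
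$K_\chi$ in $(\chi-2)t$ steps. Each step passes to a neighbourhood in some
colour and costs a factor of order $1/\gamma$.

A single clique is not enough for us, because we must afterwards embed $H$ in
the true colour class, and for that we need a positive density of cliques.
The usual remedy is dependent random choice~\cite{FS}, in which one passes to
the common neighbourhood of several random vertices. But to take several
vertices for every colour would multiply the exponent in
Theorem~\ref{thm:ub}. Instead we take just one vertex for each of many
colours. A small set of surviving vertices might then have a poor common
neighbourhood in a few colours, but it cannot do so in many, and that turns
out to suffice.

Let $b=\lfloor\gamma t/5\rfloor$. Given a graph $\Gamma_c$ on $U$ and a set
$T\subset U$, write $\nu_c(T)$ for the proportion of vertices of $U$ that are
joined in $\Gamma_c$ to every vertex of~$T$.

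\begin{lem}\label{lem:drc}
  Let $U\subset V(K_n)$ satisfy $(\gamma/5)^b|U|\ge1$. Let
  $\mathcal C\subset[t]$, and let $\Gamma_c$, $c\in\mathcal C$, be graphs on
  $U$ with $\sum_{c\in\mathcal C}e(\Gamma_c)\ge\frac12\gamma t\binom{|U|}2$.
  Then there are sets $S\subset\mathcal C$ and $W\subset U$, with $|S|=b$ and
  $|W|\ge(\gamma/5)^b|U|$, such that
  \begin{equation}\label{eqn:prod}
    \prod_{c\in S}\nu_c(T)\ge n^{-\chi}
  \end{equation}
  for every $T\subset W$ with $1\le|T|<\chi$.
\end{lem}
\begin{proof}
  Note that $|\mathcal C|\ge\gamma t/2\ge b$. Choose a $b$-subset $S$ of
  $\mathcal C$ uniformly, and then choose vertices $v_c\in U$, $c\in S$,
  uniformly and independently. Let $W_0$ be the set of $u\in U$ such that
  $uv_c\in\Gamma_c$ for all $c\in S$. Conditional on $S$, a set $T$ lies in
  $W_0$ with probability $\prod_{c\in S}\nu_c(T)$.

  Put $D(u)=\sum_{c\in\mathcal C}\nu_c(\{u\})$. The mean of $D(u)$ over $U$
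  is at least $\frac12\gamma t(1-1/|U|)\ge b+\gamma t/4$. As each
  $\nu_c(\{u\})$ is at most one, the sum of
  $\nu_{c_1}(\{u\})\cdots\nu_{c_b}(\{u\})$ over all sequences of $b$ distinct
  colours of $\mathcal C$ is at least $\max\{D(u)-b,0\}^b$. There are at most
  $t^b$ such sequences, so by convexity
  $$
  \E|W_0|\ge\sum_{u\in U}\Bigl(\frac{\max\{D(u)-b,0\}}t\Bigr)^b
  \ge(\gamma/4)^b|U|\,.
  $$
  There are at most $n^{\chi-1}$ sets $T$ with $1\le|T|<\chi$, so the
  expected number that lie in $W_0$ and violate~(\ref{eqn:prod}) is less than
  one. Delete a vertex from each of them. For some outcome, the set $W$ that
  remains has size at least $(\gamma/4)^b|U|-1\ge(\gamma/5)^b|U|$.
\end{proof}

We need also an embedding lemma. It is of a routine kind, but it is important
that the accuracy required, $\delta=\tau^{2\Delta}$, involves the degrees of
$H$ and not its number of edges.

\begin{lem}\label{lem:embed}
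  Let $V_x$, $x\in V(H)$, be disjoint sets of size~$M$. For each edge $e=xy$
  of $H$, let $\Gamma_e$ be a bipartite graph between $V_x$ and $V_y$, and
  let $g_e:V_x\times V_y\to[0,1]$. Suppose that $g_e$ and $\Gamma_e$
  satisfy~(\ref{eqn:cut}) for all $X\subset V_x$ and $Y\subset V_y$. Suppose
  too that the proportion of choices $(v_x)\in\prod_xV_x$ having
  $v_xv_y\in\Gamma_{xy}$ for all $xy\in E(H)$ exceeds $e(H)2^{e(H)}\tau$.
  Then some choice has $g_{xy}(v_x,v_y)>0$ for all $xy\in E(H)$.
\end{lem}
\begin{proof}
  Choose the $v_x$ uniformly and independently. For disjoint
  $P,Q\subset E(H)$, let
  $$
  \Lambda(P,Q)=\E\prod_{xy\in P}g_{xy}(v_x,v_y)
  \prod_{xy\in Q}\tau\Gamma_{xy}(v_xv_y)\,.
  $$
  Let $e=xy\notin P\cup Q$, and obtain $P'$ and $Q'$ from $P$ and $Q$ by
  deleting the edges that meet~$e$, of which there are at most $2\Delta-2$.
  Once all vertices other than $v_x$ and $v_y$ are fixed, the deleted edges
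  contribute a factor $\alpha(v_x)\beta(v_y)$, where $\alpha$ and $\beta$
  take values in $[0,1]$. Such functions are convex combinations of
  indicator functions, so (\ref{eqn:cut}) implies
  \begin{equation}\label{eqn:swap}
    |\Lambda(P\cup\{e\},Q)-\Lambda(P,Q\cup\{e\})|\le\delta\Lambda(P',Q')\,.
  \end{equation}

  We claim that $\Lambda(P,Q)\le2^{|P|}\tau^{|P|+|Q|}$ always. This is clear
  if $P=\emptyset$. If it holds whenever the first set has at most $|P|$
  edges, then the right hand side of~(\ref{eqn:swap}) is at most
  $2^{|P|}\tau^{|P|+|Q|+2}$. Hence
  $\Lambda(P\cup\{e\},Q)\le2^{|P|}\tau^{|P|+|Q|+1}(1+\tau)$, and the claim
  follows by induction.

  Now pass from $\Lambda(\emptyset,E(H))$ to $\Lambda(E(H),\emptyset)$ by
  moving one edge at a time. Each move changes the value by at most
  $2^{e(H)}\tau^{e(H)+1}$, and the initial value exceeds
  $e(H)2^{e(H)}\tau^{e(H)+1}$. So the final value is positive.
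\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
  Take the lists given by Theorem~\ref{thm:pop}, and any $L$-colouring. We
  shall find a monochromatic copy of~$H$.

  We first construct sets $V(K_n)=U_0\supset U_1\supset\cdots$ and $b$-sets
  of colours $S_1,S_2,\ldots$, so that $|U_s|\ge(\gamma/5)^{sb}n$ and no
  colour lies in more than $\chi-2$ of the $b$-sets. Suppose we have reached
  $U_s$. Then $sb\le(\chi-2)t$, so $|U_s|\ge M^3$. Call a colour {\em full}
  if it lies in $\chi-2$ of $S_1,\ldots,S_s$. If
  \begin{equation}\label{eqn:stop}
    \sum_{c\text{ full}}e(\Gamma_c(U_s))\ge\frac{\gamma t}4\binom{|U_s|}2
  \end{equation}
  then we stop. Otherwise, by Theorem~\ref{thm:pop}\,(b), the graphs
  $\Gamma_c(U_s)$ of the colours that are not full have at least
  $\frac12\gamma t\binom{|U_s|}2$ edges in all. In particular there are at
  least $b$ such colours, so $(s+1)b\le(\chi-2)t$ and
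  $(\gamma/5)^b|U_s|\ge1$. Lemma~\ref{lem:drc}, applied to these colours, now
  supplies $S_{s+1}=S$ and $U_{s+1}=W$. The process must stop, and it does so
  at some stage $s\le(\chi-2)t/b\le J$, where $J=6\chi/\gamma$.

  Each full colour lies in $S_{s_1},\ldots,S_{s_{\chi-2}}$ for some sequence
  $s_1<\cdots<s_{\chi-2}\le s$, and there are at most $J^{\chi-2}$ sequences.
  Fix one whose set $\mathcal C$ of colours contributes at least a
  proportion $J^{2-\chi}$ of the sum in~(\ref{eqn:stop}). Put
  $$
  A_i=U_{s_i-1}\quad(1\le i\le\chi-2)\qquad\mbox{and}\qquad
  A_{\chi-1}=A_\chi=U_s\,.
  $$
  These sets are nested, and $A_{i+1}\subset U_{s_i}$ for $i\le\chi-2$.

  Here is the step that produces many cliques. Choose $a_i\in A_i$,
  $1\le i\le\chi$, uniformly and independently. For $1\le i<\chi$, let $C_i$
  be the set of colours $c\in\mathcal C$ such that
  $a_ja_{j'}\in\Gamma_c(A_j)$ whenever $i\le j<j'\le\chi$. By the choice of
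  $\mathcal C$,
  $$
  \E|C_{\chi-1}|/t\ge\gamma J^{2-\chi}/8\,.
  $$
  Let $i\le\chi-2$, and condition on $a_{i+1},\ldots,a_\chi$. These vertices
  form a set $T\subset U_{s_i}$ with $|T|<\chi$. A colour $c\in C_{i+1}$
  belongs to $C_i$ with probability $\nu_c(T)$, calculated in
  $\Gamma_c(A_i)$. Since $C_{i+1}\subset S_{s_i}$, and every $\nu_c(T)$ is at
  most one, (\ref{eqn:prod}) shows that
  $\prod_{c\in C_{i+1}}\nu_c(T)\ge n^{-\chi}$. Choose $K>0$, independent of
  $k$, with $\chi\log n\le Kt$. The inequality of the arithmetic and
  geometric means gives
  $$
  \frac1t\sum_{c\in C_{i+1}}\nu_c(T)\ge\psi\bigl(|C_{i+1}|/t\bigr)\,,
  \qquad\mbox{where $\psi(z)=ze^{-K/z}$ and $\psi(0)=0$.}
  $$
  The function $\psi$ is convex and strictly increasing, so
  $\E|C_i|/t\ge\psi(\E|C_{i+1}|/t)$. Applying this $\chi-2$ times, we obtain
  $\E|C_1|\ge\rho t$ for some $\rho>0$ that does not depend on~$k$. Hence
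  there is a colour $c$ with $\Pr(c\in C_1)\ge\rho$.

  It remains to embed $H$ in colour~$c$. Let $h=v(H)$ and let
  $\phi:V(H)\to[\chi]$ be a proper colouring. Suppose that we take $h$
  independent samples from each $A_i$ instead of one. By Jensen's inequality,
  used once for each $i$, the probability that all $h^\chi$ of the resulting
  tuples $(a_1,\ldots,a_\chi)$ satisfy $c\in C_1$ is at least
  $\rho^{h^\chi}$. So, if the vertices $v_x\in A_{\phi(x)}$, $x\in V(H)$, are
  uniform and independent, then with probability at least $\rho^{h^\chi}$ we
  have
  \begin{equation}\label{eqn:good}
    v_xv_y\in\Gamma_c(A_{\phi(x)})\quad
    \mbox{for all $xy\in E(H)$ with $\phi(x)<\phi(y)$.}
  \end{equation}
  Now, for each $x\in V(H)$, let $V_x$ consist of $M$ independent samples
  from $A_{\phi(x)}$. The probability that two of these $hM$ samples coincide
  is at most $(hM)^2/M^3=o(1)$. So there is an outcome in which the $V_x$ are
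  disjoint $M$-sets and a proportion at least $\rho^{h^\chi}/2$ of
  $\prod_xV_x$ satisfies~(\ref{eqn:good}).

  If $\phi(x)<\phi(y)$ then both $V_x$ and $V_y$ lie in $A_{\phi(x)}$, and
  for the edge $xy$ we use the graph $\Gamma_c$ and the function $g_c$ that
  Theorem~\ref{thm:pop} attaches to that set. As $\tau\to0$,
  Lemma~\ref{lem:embed} applies, and it yields a copy of $H$ in colour~$c$.

  Thus $R_\ell(H,k)\le n$. Since $M^3\le\tau^{-14\Delta}=e^t$, we conclude
  that
  $$
  \hi(H)\le\bigl(e(5/\gamma)^{\chi-2}\bigr)^{1+\eta}
  \le(5e/\gamma)^{(1+\eta)(\chi-2)}\,.
  $$
  Finally, $5e/\gamma=O(\Delta\log\log\Delta)$ and $(5e/\gamma)^\eta=O(1)$,
  with absolute implied constants.
\end{proof}

\section{A lower bound}\label{sec:lb}

To colour $K_n$ from arbitrary lists we follow~\cite{FHLX} in choosing, for
each colour, a random map from $V(K_n)$ to a fixed $K_\chi$-free graph~$F$.
An edge may use a colour if the corresponding map takes it to an edge of~$F$.
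In~\cite{FHLX}, $F$ is as dense as possible and every edge finds a colour. We
take $F$ to be sparse and pseudorandom, as Alon and R\"odl~\cite{AR} did for
ordinary Ramsey numbers. Many edges then fail to find a colour, but they are
too scattered to do any harm.

An $(N,D,\mu)$-{\em graph} is a $D$-regular graph of order $N$ in which every
eigenvalue but the largest has absolute value at most~$\mu$. We shall use
Finner's inequality~\cite{Fin}, in the following form. If $\varphi_y$,
$y\in Y$, are non-negative functions of some independent random variables,
and each variable is involved in at most $a$ of the functions, then
$\E\prod_y\varphi_y\le\prod_y(\E\varphi_y^a)^{1/a}$.

The first half of the next proof is modelled on the count of independent sets
in~\cite{AR}, and the second half on the use of Finner's inequality by
Lubetzky and Zhao~\cite{LZ}.

\begin{lem}\label{lem:hole}
  Let $F$ be an $(N,D,\mu)$-graph, let $\mu/D\le\epsilon\le1/e$, and let
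  $a\ge8(N/D)\log^2(1/\epsilon)$ be an integer. Let $B$ be a bipartite graph
  of maximum degree at most~$a$, and map its vertices to $V(F)$ uniformly and
  independently. Then the probability that no edge of $B$ is taken to an edge
  of $F$ is at most $(5\epsilon)^{2e(B)/a}$.
\end{lem}
\begin{proof}
  Let $x_1,\ldots,x_a$ be independent uniform vertices of~$F$. Let $Z_i$ be
  the set of vertices adjacent to none of $x_1,\ldots,x_i$, and put
  $z_i=|Z_i|/N$. We first show that
  \begin{equation}\label{eqn:za}
    \E z_a^a\le(5\epsilon)^{2a}\,.
  \end{equation}
  Call the $i$th step {\em slow} if $z_i>(1-D/2N)z_{i-1}$. For every set $Z$
  the eigenvalue condition gives
  $\sum_v(|N_F(v)\cap Z|-D|Z|/N)^2\le\mu^2|Z|$, where $N_F(v)$ is the
  neighbourhood of~$v$. Hence, given the earlier steps and provided
  $z_{i-1}>0$, the $i$th step is slow with probability at most
  $4\epsilon^2/z_{i-1}$. That is,
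  $$
  \E\bigl(z_{i-1}\mathbf 1\{i\text{ is slow}\}\bigm|x_1,\ldots,x_{i-1}\bigr)
  \le4\epsilon^2\,.
  $$
  Let $j=\lfloor4(N/D)\log(1/\epsilon)\rfloor$, so that $j\le a$ and
  $\epsilon^{-2j}\le e^a$. If $z_a\ge\epsilon^2$ then all but at most $j$
  steps are slow. In that case $z_a^a\le\prod_{i\in I}z_{i-1}$ for some set
  $I$ of $a-j$ slow steps. Summing over the possible sets $I$, we obtain
  $$
  \E z_a^a\le\epsilon^{2a}+2^a(4\epsilon^2)^{a-j}
  \le\epsilon^{2a}\bigl(1+(8e)^a\bigr)\le(5\epsilon)^{2a}\,,
  $$
  which is~(\ref{eqn:za}).

  Now let $B$ have classes $X$ and $Y$. For $y\in Y$, let $\varphi_y$ be the
  proportion of vertices of $F$ adjacent to none of the images of the
  neighbours of~$y$. The probability we seek is $\E\prod_y\varphi_y$. If $y$
  has degree $d_y$, then $\E\varphi_y^a$ is the probability that no edge of
  $K_{d_y,a}$ is taken to an edge of~$F$. Exposing the other class first, we
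  see that this equals $\E z_a^{d_y}$, which is at most
  $(\E z_a^a)^{d_y/a}\le(5\epsilon)^{2d_y}$. The lemma now follows from
  Finner's inequality.
\end{proof}

We need one more fact, due to R\"odl and Wysocka~\cite{RW}. For each
$\alpha>0$ there is some $\beta>0$ such that every graph with $v$ vertices
and at least $\alpha v^2$ edges contains a regular subgraph of degree at
least~$\beta v$. Regular bipartite graphs decompose into perfect matchings,
so there is a number $c_0=c_0(\chi)>0$ with the following property: every
subgraph of $K_{d,d}$ with at least $d^2/\chi^2$ edges contains an
$a$-regular subgraph, for each integer $a$ with $1\le a\le c_0d$.

\begin{thm}\label{thm:host}
  Let $F$, $\epsilon$ and $a$ be as in Lemma~\ref{lem:hole}. Suppose that $F$
  is $K_\chi$-free and that $a\le c_0d$. Then
  $\lo(K_\chi(d))\ge1/(5\epsilon)$.
\end{thm}
\begin{proof}
  Let $n\le2^{-2d-1}(5\epsilon)^{-k}$, and let lists of size $k$ be assigned
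  to the edges of~$K_n$. For each colour $c$ choose a uniformly random map
  $\phi_c:V(K_n)\to V(F)$, the maps being independent. If
  $\phi_c(u)\phi_c(v)\in E(F)$ for some $c\in L(uv)$, give $uv$ one such
  colour. Otherwise call $uv$ a {\em stray} edge, and give it any colour from
  its list.

  Let $B\subset K_n$ be an $a$-regular bipartite graph with $v$ vertices, and
  let $B_c$ consist of those edges of $B$ whose lists contain~$c$. Then
  $\sum_ce(B_c)=kav/2$. By Lemma~\ref{lem:hole}, the probability that every
  edge of $B$ is stray is at most
  $$
  \prod_c(5\epsilon)^{2e(B_c)/a}=(5\epsilon)^{kv}\,.
  $$
  For $v\le2d$ there are at most $n^v2^{2dv}$ graphs~$B$. So the expected
  number of stray graphs $B$ with at most $2d$ vertices is at most
  $\sum_{v\ge2}2^{-v}<1$, and we may fix the maps so that there are none.

  Suppose that there is a copy of $K_\chi(d)$ in colour~$c$. Since $F$ is
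  $K_\chi$-free, each of the $d^\chi$ copies of $K_\chi$ inside it contains a
  stray edge. An edge lies in $d^{\chi-2}$ of these, so there are at least  $d^2$ stray edges, and at least $d^2/\chi^2$ of them join some two classes.
  These contain an $a$-regular bipartite graph with at most $2d$ vertices, a
  contradiction. Therefore $R_\ell(K_\chi(d),k)>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
  There are $K_\chi$-free $(N,D,\mu)$-graphs with $N/D=O(q)$ and
  $\mu/D=O(q^{-\kappa})$, where the implied constants depend only on~$\chi$.
  For $\chi=3$ they are those of Alon~\cite{A}, which have $N=q^3$,
  $D=\Theta(q^2)$ and $\mu=O(q)$, and exist for $q=2^j$ with $j$ large and
  not divisible by three. For $\chi\ge4$ they are those of Bishnoi, Ihringer
  and Pepe~\cite{BIP}, which have $N=\Theta(q^{\chi-1})$,
  $D=\Theta(q^{\chi-2})$ and $\mu=O(\sqrt D)$, and exist for all large odd
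  prime powers~$q$.

  We may therefore take $\epsilon=\Theta(q^{-\kappa})$ and $a=O(q\log^2q)$.
  If $d$ is large then there is an admissible $q$ of order $d/\log^2d$ for
  which $a\le c_0d$, and Theorem~\ref{thm:host} gives the result.
\end{proof}

We remark that $K_\chi$-free graphs with $N/D=O(q)$ and $\mu/D=O(q^{2-\chi})$
would show, in the same way, that the exponent in Theorem~\ref{thm:ub} is best
possible for every~$\chi$. These are the parameters of an optimally
pseudorandom $K_\chi$-free graph of density $\Theta(N^{-1/(2\chi-3)})$. We
know of no such graph for $\chi\ge4$.

\section{Hypergraphs with growth rate two}\label{sec:exact}

For an $r$-graph of Tur\'an density $1/2$, the lower bound in
Proposition~\ref{prop:known} is $2^{1/(r-1)}$. As in the previous section, we
can do better by tolerating some edges that find no suitable colour. Call two
edges of an $r$-graph {\em neighbours} if they share $r-1$ vertices.

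\begin{thm}\label{thm:two}
  Let $H$ be an $r$-graph in which every edge has a neighbour. Suppose that
  no set of vertices meets every edge of $H$ in an odd number of vertices.
  Then $\lo(H)\ge2$.
\end{thm}
\begin{proof}
  Let $0<\epsilon<1$ and $K=\lceil r/\epsilon\rceil$. Let $k$ be large, let
  $n\le2^{(1-\epsilon)k}$, and let lists of size $k$ be assigned to the edges
  of the complete $r$-graph of order~$n$. For each colour $c$ choose,
  independently, a uniformly random set $R_c$ of vertices. Say that
  $c\in L(e)$ is {\em odd} for $e$ if $|e\cap R_c|$ is odd, and call $e$
  {\em poor} if it has at most $rK$ odd colours.

  Let $T$ be a set of $r-1$ vertices. Conditional on the sets $T\cap R_c$,
  the edges containing $T$ are poor independently, each with probability at
  most $(k+1)^{rK}2^{-k}$. So the probability that some $T$ lies in $K$ or
  more poor edges is at most
  $$
  n^{r-1}\bigl(n(k+1)^{rK}2^{-k}\bigr)^K
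  \le(k+1)^{rK^2}2^{(r-1-\epsilon K)k}<1\,.
  $$
  We may thus fix the sets $R_c$ so that every edge has fewer than $rK$ poor
  neighbours.

  Colour the poor edges greedily, giving different colours to neighbours.
  Then give each remaining edge an odd colour that is not used on any of its
  poor neighbours. No poor edge now has a neighbour of its own colour, so a
  copy of $H$ in colour $c$ contains no poor edge. But then $R_c$ meets every
  edge of the copy in an odd number of vertices, which is impossible. Hence
  $R_\ell(H,k)>n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Every edge of $H_r$ has a neighbour. The three edges of the expanded
  triangle cover each of its vertices twice, so no set meets all three in an
  odd number of vertices. Hence $\lo(H_r)\ge2$ by Theorem~\ref{thm:two}.

  Frankl~\cite{Fr} proved that the expanded triangle has Tur\'an
  density~$1/2$. The $r$-graph $H_r$ contains the expanded triangle and is
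  contained in a blow-up of it, so $\pi(H_r)=1/2$ too (see~\cite{K}).
  Moreover, every subgraph $H'$ of $H_r$ that has an edge satisfies
  $e(H')-1\le v(H')-r$. Indeed, this is true of a single edge, and of two or
  three edges of the expanded triangle because $r/2\ge2$, and each further
  edge of $H_r$ brings a new vertex with it. Thus $m(H_r)\le1$, and
  Proposition~\ref{prop:known} gives $\hi(H_r)\le2$.
\end{proof}

\section{Graphs of large chromatic number}\label{sec:fam}

Let $\mathcal H_s$ be the family of graphs with chromatic number greater than
$s$, where $s\ge2$, and define $R_\ell(\mathcal H_s,k)$ by asking for a
monochromatic member of the family. Fox, He, Luo and Xu~\cite{FHLX} noted that
$s^k/e\le R_\ell(\mathcal H_s,k)\le s^k+1$, and conjectured that the upper
bound is correct. We have not seen a proof recorded, so we give one, though it
does not involve popularity.

\begin{prop}
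  $R_\ell(\mathcal H_s,k)=s^k+1$.
\end{prop}
\begin{proof}
  Let lists of size $k$ from a palette $[t]$ be assigned to the edges of the
  complete graph of order~$s^k$. Take the vertices in turn, and give each
  vertex $v$ a vector $x_v\in[s]^t$ that differs, for each earlier vertex
  $u$, from $x_u$ in some coordinate $c\in L(uv)$. This can be done, because
  there are fewer than $s^k$ earlier vertices and each rules out a proportion
  $s^{-k}$ of the vectors. Colour $uv$ with such a coordinate. Then
  $v\mapsto x_v(c)$ is a proper $s$-colouring of the graph formed by the
  edges of colour~$c$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{A} N.~Alon, Explicit Ramsey graphs and orthonormal labelings,
  {\sl Electron.\ J.\ Combin.} {\bf 1} (1994), R12.

\bibitem{ABKKS} N.~Alon, M.~Buci\'c, T.~Kalvari, E.~Kuperwasser and
  T.~Szab\'o, List Ramsey numbers, {\sl J.\ Graph Theory} {\bf 96} (2021),
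  109--128.

\bibitem{AR} N.~Alon and V.~R\"odl, Sharp bounds for some multicolor Ramsey
  numbers, {\sl Combinatorica} {\bf 25} (2005), 125--141.

\bibitem{BMS} J.~Balogh, R.~Morris and W.~Samotij, Independent sets in
  hypergraphs, {\sl J.\ Amer.\ Math.\ Soc.} {\bf 28} (2015), 669--709.

\bibitem{BIP} A.~Bishnoi, F.~Ihringer and V.~Pepe, A construction for
  clique-free pseudorandom graphs, {\sl Combinatorica} {\bf 40} (2020),
  307--314.

\bibitem{CFHMSV} D.~Conlon, J.~Fox, X.~He, D.~Mubayi, A.~Suk and
  J.~Verstra\"ete, Set-coloring Ramsey numbers via codes, preprint (2022).

\bibitem{Fin} H.~Finner, A generalization of H\"older's inequality and some
  probability inequalities, {\sl Ann.\ Probab.} {\bf 20} (1992), 1893--1901.

\bibitem{FHLX} J.~Fox, X.~He, S.~Luo and M.W.~Xu, Multicolor list Ramsey
  numbers grow exponentially, {\sl J.\ Graph Theory} {\bf 101} (2022),
  389--396.

\bibitem{FS} J.~Fox and B.~Sudakov, Dependent random choice, {\sl Random
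  Structures and Algorithms} {\bf 38} (2011), 68--99.

\bibitem{Fr} P.~Frankl, Asymptotic solution of a Tur\'an-type problem,
  {\sl Graphs Combin.} {\bf 6} (1990), 223--227.

\bibitem{FK} A.~Frieze and R.~Kannan, Quick approximation to matrices and
  applications, {\sl Combinatorica} {\bf 19} (1999), 175--220.

\bibitem{HKRR} \'U.~H\'ebert-Johnson, M.P.~Kim, O.~Reingold and
  G.N.~Rothblum, Multicalibration: calibration for the
  (computationally-identifiable) masses, {\sl Proc.\ 35th International
  Conference on Machine Learning} (2018), 1939--1948.

\bibitem{JLR} S.~Janson, T.~\L{}uczak and A.~Ruci\'nski, {\sl Random Graphs},
  Wiley (2000).

\bibitem{K} P.~Keevash, Hypergraph Tur\'an problems, in {\sl Surveys in
  Combinatorics 2011}, Cambridge University Press (2011), 83--139.

\bibitem{LZ} E.~Lubetzky and Y.~Zhao, On replica symmetry of large deviations
  in random graphs, {\sl Random Structures and Algorithms} {\bf 47} (2015),
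  109--146.

\bibitem{MT} A.~M\'eroueh and A.~Thomason, List colourings of multipartite
  hypergraphs, {\sl Random Structures and Algorithms} {\bf 55} (2019),
  950--979.

\bibitem{RW} V.~R\"odl and B.~Wysocka, Note on regular subgraphs,
  {\sl J.\ Graph Theory} {\bf 24} (1997), 139--154.

\bibitem{ST} D.~Saxton and A.~Thomason, Hypergraph containers,
  {\sl Invent.\ Math.} {\bf 201} (2015), 925--992.

\bibitem{S} R.~Steiner, Multicolor Ramsey numbers of odd cycles are
  superexponential, arXiv:2608.02537 (2026).

\bibitem{TTV} L.~Trevisan, M.~Tulsiani and S.~Vadhan, Regularity, boosting,
  and efficiently simulating every high-entropy distribution, {\sl Proc.\ 24th
  IEEE Conference on Computational Complexity} (2009), 126--136.

\end{thebibliography}
\end{document}
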